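\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqr}{\mathbb{F}_{q^r}}
\newcommand{\Fqe}{\mathbb{F}_{q^e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pl}{\mathfrak{p}}
\newcommand{\ql}{\mathfrak{q}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Reaching and exceeding the Tsfasman--Vl\u{a}du\c{t}--Zink bound in the sum-rank metric over every finite field}
\author{Claude}
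\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beelen, Berardini, Gruica and Montanucci recently obtained asymptotically good sum-rank metric codes with $r\times r$ blocks from two explicit towers of function fields over non-prime fields. We prove the full Tsfasman--Vl\u{a}du\c{t}--Zink bound $R+\delta\ge 1-1/A(q)$ for $\Fqr$-linear codes, for all $q$ and $r$, and then exceed it in two ways. Nonlinear codes improve on it wherever it is positive. Linear codes built from function fields over extensions of $\Fq$ improve on it in ranges of $\delta$, and beat the Gilbert--Varshamov bound for arbitrarily large blocks over every field, including $\F_2$. We also prove an upper bound of Plotkin type. Together, the bounds determine the best possible rate up to an absolute constant factor when $q^{-r/2}\le 1-\delta\le r^{-2}$.
\end{abstract}

\section{Introduction}

The sum-rank metric measures a tuple of matrices by adding up their ranks. It contains the Hamming metric and the rank metric as extreme cases, and it is used in network coding and distributed storage. This paper is about long codes: the field $\Fq$ and the size $r$ of the square blocks are fixed, while the number $s$ of blocks grows.

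\begin{definition}
The \emph{sum-rank distance} between $c,c'\in\End_{\Fq}(\Fqr)^s$ is $d_{srk}(c,c')=\sum_{i=1}^s\rk(c_i-c_i')$. A \emph{code} is a nonempty subset $\cC$ of $\End_{\Fq}(\Fqr)^s$, and its \emph{rate} is $\log_q|\cC|/(r^2s)$. It has \emph{minimum distance at least $d$} if distinct codewords are at distance at least $d$. It is \emph{$\Fqr$-linear} if it is a subspace for the action of $\Fqr$ by left multiplication.
\end{definition}

\begin{definition}
For $0<\delta<1$, let $\alpha_{q,r}(\delta)$ be the upper limit, as $s\to\infty$, of the largest rate of a code with $s$ blocks and minimum distance at least $\delta rs$. Define $\alpha^{\lin}_{q,r}(\delta)$ in the same way with $\Fqr$-linear codes.
\end{definition}

The Singleton bound gives $\alpha_{q,r}(\delta)\le1-\delta$, and the total-distance bound sharpens this to $1-\delta/(1-q^{-r})$ \cite{BGR}. Linear and semidefinite programming bounds for finite lengths are studied in \cite{AKPZ}. Linearized Reed--Solomon codes \cite{MP} meet the Singleton bound, but have at most $q-1$ blocks. For long codes the benchmark is the Gilbert--Varshamov (GV) bound \cite{BGR,OPB}, which tends to $(1-\delta)^2$ as $r\to\infty$. Constructions from Hamming-metric codes are given in \cite{Chen,LCLC}. Some of them beat the GV bound for small $r$, but their guarantees fall below $(1-\delta)^2$ as $r\to\infty$.

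Berardini and Caruso \cite{BC} introduced linearized Algebraic Geometry (AG) codes, which beat the GV bound for all $r$ when $q$ is a large square. Their bound was improved by Beelen, Berardini, Gruica and Montanucci \cite[Thms.~VI.4, VI.7 and VI.8]{BBGM} to
\begin{equation}\label{eq:old}
\alpha^{\lin}_{q,r}(\delta)\ge 1-\delta-\frac{2r-1}{r}\cdot\frac{q}{(q-1)A(q)}\quad\text{for all }q,
\qquad
\alpha^{\lin}_{q,r}(\delta)\ge 1-\delta-\frac1{H(q)}\quad\text{for non-prime }q.
\end{equation}
Here $A(q)$ is Ihara's constant, and $H(q)$ is the lower bound for it recalled in Section~\ref{sec:prelim}, which equals $\sqrt q-1$ for squares.

We improve on \eqref{eq:old} as follows. Write $[y]_+=\max\{y,0\}$. Theorem~\ref{thm:linear} states that for all $q$ and $r$, and every divisor $e$ of $r$,
\begin{equation}\label{eq:main}
\alpha^{\lin}_{q,r}(\delta)\ \ge\ \frac1e\sum_{j=1}^{e}\left[1-\frac{e\delta}{j}-\frac1{A(q^e)}\right]_+ .
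\end{equation}
The case $e=1$ is the exact analogue of the Tsfasman--Vl\u{a}du\c{t}--Zink bound \cite{TVZ}, and it implies both parts of \eqref{eq:old}. Larger values of $e$ give better codes in further ranges, also for square $q$ (Table~\ref{tab}). Theorem~\ref{thm:nonlinear} shows that nonlinear codes exceed \eqref{eq:main} wherever it is positive. In the other direction, Theorem~\ref{thm:upper} is an upper bound made of lines with slopes close to $-1/e$ when $q^e$ is large, like the term $j=e$ of \eqref{eq:main}. This leads to Theorem~\ref{thm:order}: with $\eta=1-\delta$,
\[
2^{-10}\,\frac{\eta}{\lceil\log_q(1/\eta)\rceil}\ \le\ \alpha_{q,r}(1-\eta)\ \le\ 2\,\frac{\eta}{\lceil\log_q(1/\eta)\rceil}
\qquad\text{whenever } q^{-r/2}\le\eta\le r^{-2}.
\]
In this range, Hamming-metric codes over $\Fqr$ give a rate of order $\eta/r$, and the total-distance bound is of order $\eta$.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:twist} we modify linearized AG codes so that any function field of genus $g$ gives a Singleton defect of at most $rg$. Section~\ref{sec:further} contains the two further constructions, and Section~\ref{sec:upper} the upper bound. The asymptotic results are derived in Section~\ref{sec:asymptotic}. Section~\ref{sec:conclusion} states what remains open.

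\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a function field with full constant field $\Fq$, genus $g$ and $N_1(K)$ rational places. We put $L=\Fqr K$ and let $\Phi$ be the generator of $\mathrm{Gal}(L/K)$ that acts on $\Fqr$ as the $q$-th power map. We regard $L$ as a function field of genus $g$ over $\Fqr$. We write $(y)$ for a principal divisor of $L$, and $\mathcal L(E)$ for a Riemann--Roch space of $L$. Above each rational place of $K$ lies exactly one place of $L$, which is unramified, of degree one and fixed by $\Phi$. See \cite{Sti} for these facts.

\subsection{The algebra $D_{L,x}$ and its evaluation maps}

The material of this subsection comes from \cite{BC}. For $x\in K^*$, let $D_{L,x}=\bigoplus_{i=0}^{r-1}LT^i$, with the relations $Ta=\Phi(a)T$ for $a\in L$ and $T^r=x$. For $f=\sum_i f_iT^i$, let $M_f$ be the matrix of right multiplication by $f$ in the basis $1,T,\dots,T^{r-1}$. For $0\le u,v<r$, its entries are
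\begin{equation}\label{eq:entries}
(M_f)_{u,v}=x^{c}\,\Phi^v(f_i),\qquad\text{where } i+v=u+cr,\quad 0\le i<r,\quad c\in\{0,1\}.
\end{equation}

Let $\pl$ be a rational place of $K$ with $\nu_\pl(x)=0$, let $t$ be a uniformizer at $\pl$, and let $\ql$ be the place above $\pl$. Denote the completions by $K_\pl\subseteq L_\ql$ and their valuation rings by $\cO_\pl\subseteq\cO_\ql$. As $L_\ql/K_\pl$ is unramified, $x$ is the norm of a unit $\xi\in\cO_\ql$ \cite[Ch.~V, \S2]{Serre}. The operator $\xi\Phi$ on $L_\ql$ then satisfies the same relations as $T$, and we set
\[
\varepsilon_\pl(f)=\sum_{i=0}^{r-1}f_i\,(\xi\Phi)^i\in\End_{K_\pl}(L_\ql).
\]
An $\Fq$-basis of $\Fqr$ is also an $\cO_\pl$-basis of $\cO_\ql$. We fix one and regard $\varepsilon_\pl(f)$ as a matrix. If $\nu_\ql(f_i)\ge-N$ for all $i$, then $\varepsilon_\pl(f)\in t^{-N}\Mat_r(\cO_\pl)$. The reduction modulo $t$ of $C\in\Mat_r(\cO_\pl)$ is written $\overline C\in\End_{\Fq}(\Fqr)$.

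\begin{lemma}[see \cite{BC}]\label{lem:local}
We have $\det\varepsilon_\pl(f)=\det M_f$ for all $f\in D_{L,x}$, and $\nu_\pl(\det C)\ge r-\rk\overline C$ for all $C\in\Mat_r(\cO_\pl)$.
\end{lemma}
\begin{proof}
Consider the $L_\ql$-linear map $\psi\mapsto\psi\circ\varepsilon_\pl(f)$ on $\End_{K_\pl}(L_\ql)$. The operators $(\xi\Phi)^i$, $0\le i<r$, form a basis by independence of characters, and in this basis the map has matrix $M_f$. In the basis of coordinate functionals, its matrix is the transpose of $\varepsilon_\pl(f)$. This proves the first claim. The second follows from the Smith normal form of $C$.
\end{proof}

\subsection{Function fields with many rational places}

Let $N_q(g)$ be the largest number of rational places of a function field of genus $g$ over $\Fq$, so that $A(q)=\limsup_{g}N_q(g)/g$. We use three known results.
\begin{itemize}
\item[(F1)] One has $0<A(q)\le\sqrt q-1$, with equality on the right if $q$ is a square; see \cite[Ch.~7]{Sti}.
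\item[(F2)] For $p$ prime and $m\ge2$ one has $A(p^m)\ge H(p^m)$, where $H(p^m)$ is the harmonic mean of $p^{\lfloor m/2\rfloor}-1$ and $p^{\lceil m/2\rceil}-1$ \cite{BBGS}. In particular, $A(q^e)\ge q^{\lfloor e/2\rfloor}-1$.
\item[(F3)] If $q$ is a square, then $\liminf_{g}N_q(g)/g\ge(\sqrt q-1)/3$ \cite{EHKPWZ}.
\end{itemize}
Fact (F3) is needed only for Theorem~\ref{thm:order}.

\section{Twisted linearized algebraic geometry codes and their parameters}\label{sec:twist}

In \cite{BC,BBGM}, every place at which the valuation of $x$ is not divisible by $r$ lowers the dimension estimate. One therefore needs a function $x$ with few zeroes, and \cite{BBGM} finds one in two particular towers. We allow many zeroes instead, but arrange that all except one come from the norm of a divisor of $L$. Shifting the Riemann--Roch spaces by partial norms of this divisor then removes the loss. This amounts to changing the order in the algebra $D_{L,x}$. The use of division algebras over function fields in coding theory goes back to \cite{MS}.

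Fix $s\ge1$ and distinct rational places $\pl_0,\pl_\infty,\pl_1,\dots,\pl_s$ of $K$. Let $\ql_0,\ql_\infty,\ql_1,\dots,\ql_s$ be the places above them.

\begin{lemma}\label{lem:norm}
There are $x\in K^*$ and a divisor $B$ of $L$ of degree zero, whose support avoids $\ql_0,\ql_\infty,\ql_1,\dots,\ql_s$, such that
\[
(x)=\ql_0-\ql_\infty+B+\Phi(B)+\dots+\Phi^{r-1}(B).
\]
\end{lemma}
\begin{proof}
Let $J$ be the Jacobian of $K$ and $\pi$ its Frobenius endomorphism. The group of degree-zero divisor classes of $L$ is $J(\Fqr)$, and $1+\Phi+\dots+\Phi^{r-1}$ acts on it as $1+\pi+\dots+\pi^{r-1}$. The class $a$ of $\ql_\infty-\ql_0$ is fixed by $\pi$. By Lang's theorem \cite{Lang}, $\pi^r-1$ is surjective on $J(\overline{\F}_q)$. Write $a=(\pi^r-1)a'$ and put $b=(\pi-1)a'$. Then
\[
(\pi^r-1)b=(\pi-1)a=0\qquad\text{and}\qquad(1+\pi+\dots+\pi^{r-1})b=a.
\]
Thus $b\in J(\Fqr)$. By weak approximation, $b$ is represented by a divisor $B$ avoiding the given places. The divisor in the statement is then equal to $(y)$ for some $y\in L^*$. It is fixed by $\Phi$, so $\Phi(y)/y$ is an element of $\Fqr^*$ of norm one. By Hilbert's Theorem~90, some nonzero constant multiple $x$ of $y$ lies in $K$.
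\end{proof}

Fix such $x$ and $B$. The given places are fixed by $\Phi$, so all conjugates of $B$ avoid them too. Hence $\nu_{\ql_0}(x)=1$, and $\nu_{\pl_j}(x)=0$ for $1\le j\le s$. We abbreviate $\varepsilon_{\pl_j}$ to $\varepsilon_j$. Put $B_i=\sum_{h=0}^{i-1}\Phi^h(B)$ for $i\ge0$. For integers $m$ and $N$ with $N\ge0$, define
\[
\Lambda(m,N)=\bigoplus_{i=0}^{r-1}\mathcal L\Big(B_i+\Big\lfloor\frac{m-i}{r}\Big\rfloor\ql_\infty+N(\ql_1+\dots+\ql_s)\Big)\,T^i\ \subseteq\ D_{L,x}.
\]
Only $N=0$ is needed for linear codes.

\begin{proposition}\label{prop:space}
We have $\dim_{\Fqr}\Lambda(m,N)\ge m+1-rg+rsN$. Moreover, every nonzero $f\in\Lambda(m,N)$ satisfies
\[
\sum_{j=1}^s\nu_{\pl_j}\big(\det\varepsilon_j(f)\big)\le m.
\]
\end{proposition}
\begin{proof}
The first claim follows from Riemann's inequality, because $\deg B_i=0$ and $\sum_{i=0}^{r-1}\lfloor(m-i)/r\rfloor=m-r+1$.

Next we show that $\det M_f\ne0$. With the notation of \eqref{eq:entries},
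\[
\nu_{\ql_0}\big((M_f)_{u,v}\big)=\nu_{\ql_0}(f_i)+\frac ir+\frac{v-u}{r}.
\]
The numbers $\nu_{\ql_0}(f_i)+i/r$ with $f_i\neq0$ are distinct modulo $\mathbb Z$, so their minimum is attained at a single index $i_0$. The terms $(v-u)/r$ add up to zero along any permutation. Hence, in the Leibniz expansion of $\det M_f$, the term of the permutation $u\equiv v+i_0\pmod r$ has smaller valuation than all others. Thus $\det M_f\neq0$.

We have $\Phi^v(B_i)=B_{i+v}-B_v=cB_r+B_u-B_v$. Therefore, at all places other than $\ql_1,\dots,\ql_s$, the divisor of a nonzero entry $(M_f)_{u,v}$ is at least
\[
c(\ql_0-\ql_\infty+B_r)-(cB_r+B_u-B_v)-\frac{m-i}{r}\,\ql_\infty
\;=\;c\,\ql_0+B_v-B_u-\frac{m+v-u}{r}\,\ql_\infty .
\]
Summing along a permutation, we get $(\det M_f)\ge-m\ql_\infty$ away from $\ql_1,\dots,\ql_s$. A principal divisor has degree zero, so $\sum_{j=1}^s\nu_{\ql_j}(\det M_f)\le m$. Lemma~\ref{lem:local} finishes the proof.
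\end{proof}

\begin{theorem}\label{thm:finite}
Let $1\le s\le N_1(K)-2$ and $1\le d\le rs$. There is an $\Fqr$-linear code with $s$ blocks and minimum distance at least $d$ whose $\Fqr$-dimension $k_r$ satisfies
\[
k_r+d\ge rs+1-rg.
\]
\end{theorem}
\begin{proof}
Let $m=rs-d$ and consider the $\Fqr$-linear map $f\mapsto(\overline{\varepsilon_1(f)},\dots,\overline{\varepsilon_s(f)})$ on $\Lambda(m,0)$. For $f\ne0$, Lemma~\ref{lem:local} and Proposition~\ref{prop:space} give $\sum_j(r-\rk\overline{\varepsilon_j(f)})\le m$. So the image of $f$ has sum-rank weight at least $d$. In particular the map is injective, and its image has dimension at least $m+1-rg$.
\end{proof}

\begin{remark}
These parameters were obtained in \cite[Thm.~V.5]{BBGM} under the hypothesis that the class of $\pl_0-\pl_\infty$ has order prime to $r$. Without that hypothesis, \cite[Thm.~V.1]{BBGM} gives the defect $(2r-1)g$ with $N_1(K)-2g-2$ blocks.
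\end{remark}

\section{Two further constructions}\label{sec:further}

\subsection{Intermediate fields}

Let $e$ divide $r$. Function fields over $\Fqe$ can have far more rational places than those over $\Fq$. To use them, we split an $\Fq$-linear map into semilinear parts. Let $\sigma$ be the $q$-th power map of $\Fqr$, and write $\rk_e$ for the rank over $\Fqe$.

\begin{lemma}\label{lem:rank}
Let $0\le k<e$ and $\psi_0,\dots,\psi_k\in\End_{\Fqe}(\Fqr)$. Then
\[
\rk(\psi_0+\psi_1\sigma+\dots+\psi_k\sigma^k)\ge(e-k)\,\rk_e(\psi_k).
\]
\end{lemma}
\begin{proof}
We extend scalars from $\Fq$ to $\Fqe$, which preserves the rank. We have $\Fqr\otimes_{\Fq}\Fqe=\bigoplus_{i\in\mathbb Z/e\mathbb Z}V_i$, where
\[
V_i=\{w:(a^{q^i}\otimes1)w=(1\otimes a)w\ \text{ for all }a\in\Fqe\}.
\]
For any $\Fqe$-subspace $U$ of $\Fqr$, the space $U\otimes\Fqe$ meets each $V_i$ in dimension $\dim_{\Fqe}U$. The map $\psi_h\sigma^h$ is semilinear for $a\mapsto a^{q^h}$, so it sends $V_i$ to $V_{i+h}$. Taking for $U$ its kernel, we see that it has rank $\rk_e(\psi_h)$ on each $V_i$.

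Now restrict $\sum_h\psi_h\sigma^h$ to $V_0\oplus\dots\oplus V_{e-k-1}$ and project onto $V_k\oplus\dots\oplus V_{e-1}$. The image of $V_i$ lies in $V_i\oplus\dots\oplus V_{i+k}$, with $i+k\le e-1$. The resulting map is therefore block triangular. Its $e-k$ diagonal blocks are the maps $\psi_k\sigma^k\colon V_i\to V_{i+k}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:levels}
For $1\le j\le e$, let $\cC_j\subseteq\End_{\Fqe}(\Fqr)^s$ have minimum distance at least $d_j\ge1$, with ranks taken over $\Fqe$. Then
\[
\cC=\Big\{\sum_{j=1}^e c^{(j)}\sigma^{e-j}:\ c^{(j)}\in\cC_j\Big\}\subseteq\End_{\Fq}(\Fqr)^s,
\]
where composition is blockwise, has $\prod_j|\cC_j|$ elements and minimum distance at least $\min_j jd_j$. If all $\cC_j$ are $\Fqr$-linear, then so is $\cC$.
\end{proposition}
\begin{proof}
Take two different tuples $(c^{(j)})_j$, and let $j$ be the first index at which they differ. Apply Lemma~\ref{lem:rank} with $k=e-j$ in each block. It shows that the two resulting words are at distance at least $jd_j>0$. The statement on linearity is clear.
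\end{proof}

\begin{remark}
This is a generalized concatenation in the sense of Blokh and Zyablov \cite{BZ}. For $e=r$ the $\cC_j$ are Hamming-metric codes, and the proposition is due to Chen \cite[Thm.~2.1]{Chen}. Allowing sum-rank outer codes lets us keep $e$ fixed while $r$ grows.
\end{remark}

\subsection{Nonlinear codes from poles of rank one}

In the Hamming metric, Xing \cite{Xing}, Elkies \cite{Elkies}, and Niederreiter and \"Ozbudak \cite{NO} exceeded the Tsfasman--Vl\u{a}du\c{t}--Zink bound with nonlinear codes. Stichtenoth and Xing \cite{SX} gave a simpler proof by allowing poles at the evaluation places. We carry their idea over to matrices, using polar parts of rank one and an averaging step as in \cite{Xing}.

Let $\cO=\Fq[[t]]$, with valuation $\nu$. For $a\ge1$, consider the matrices $t^{-a}yz^{\top}$, where $y,z\in\cO^r\setminus t\cO^r$. Choose among them one representative of each class modulo $\Mat_r(\cO)$ that occurs, and call the resulting set $\cX_a$. Two pairs $(y,z)$ and $(y',z')$ give the same class exactly when $(y',z')\equiv(by,b^{-1}z)\pmod{t^a}$ for a unit $b$. Hence
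\[
|\cX_a|=\frac{q^{2ra}(1-q^{-r})^2}{q^a(1-q^{-1})}.
\]
Define the \emph{cost} of $X\in\cX_a$ to be $w(X)=a+1$, and put $w(0)=0$. Let $\cX_{\le N}=\{0\}\cup\cX_1\cup\dots\cup\cX_N$. Its elements are distinct modulo $\Mat_r(\cO)$, and
\begin{equation}\label{eq:Z}
Z_N:=\sum_{X\in\cX_{\le N}}q^{-2rw(X)}\ \longrightarrow\ 1+q^{1-2r}\Big(\frac{1-q^{-r}}{q-1}\Big)^2\qquad(N\to\infty).
\end{equation}

\begin{lemma}\label{lem:poles}
For $X,X'\in\cX_{\le N}$ and $C\in\Mat_r(\cO)$ we have
\[
\nu\big(\det(X-X'+C)\big)\ge r-\rk\overline C-w(X)-w(X').
\]
\end{lemma}
\begin{proof}
Expand the determinant by multilinearity in the columns. Since $X$ and $X'$ have rank at most one, a nonzero term takes at most one column from each of them. If a column is taken from a matrix in $\cX_a$, pull the factor $t^{-a}$ out of it. What remains is the determinant of an integral matrix that differs from $C$ only in these columns. Each replaced column raises the rank of the reduction by at most one. So, by the second claim of Lemma~\ref{lem:local}, it lowers the bound $r-\rk\overline C$ on the valuation of the term by at most $a+1$.
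\end{proof}

\begin{theorem}\label{thm:finitenonlinear}
Let $1\le s\le N_1(K)-2$, $1\le d\le rs$ and $N\ge1$. There is a code $\cC$ with $s$ blocks and minimum distance at least $d$ such that
\[
|\cC|\ge q^{r(rs-d+1-rg)}\cdot\frac{Z_N^{\,s}}{(N+1)s+1}.
\]
\end{theorem}
\begin{proof}
Identify each $\cO_{\pl_j}$ with $\cO$. Let $\mathcal S_W$ be the set of tuples in $\cX_{\le N}^s$ of total cost $W$. Then $\sum_{W=0}^{(N+1)s}|\mathcal S_W|q^{-2rW}=Z_N^s$, so we can fix $W$ with
\[
|\mathcal S_W|\ge \frac{q^{2rW}Z_N^s}{(N+1)s+1}.
\]
Put $m=rs-d-2W$. Let $Y=(Y_1,\dots,Y_s)$ run over representatives of the group $(t^{-N}\Mat_r(\cO)/\Mat_r(\cO))^s$, which has order $q^{r^2sN}$. Let $\mathcal F_Y$ be the set of $f\in\Lambda(m,N)$ for which there is an $X(f)\in\mathcal S_W$, necessarily unique, with
\[
C_j(f):=\varepsilon_j(f)-Y_j-X_j(f)\in\Mat_r(\cO)\qquad(1\le j\le s).
\]
Each $f$ lies in exactly $|\mathcal S_W|$ of the sets $\mathcal F_Y$. By Proposition~\ref{prop:space}, some $Y$ therefore satisfies $|\mathcal F_Y|\ge|\mathcal S_W|\,q^{r(m+1-rg)}$. This is at least the number in the statement.

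Encode $f\in\mathcal F_Y$ as $c(f)=(\overline{C_1(f)},\dots,\overline{C_s(f)})$. For distinct $f,f'\in\mathcal F_Y$ we have
\[
\varepsilon_j(f-f')=X_j(f)-X_j(f')+\big(C_j(f)-C_j(f')\big).
\]
Proposition~\ref{prop:space} and Lemma~\ref{lem:poles} give $m\ge rs-d_{srk}(c(f),c(f'))-2W$. Thus $d_{srk}(c(f),c(f'))\ge d$, and the words $c(f)$ form the required code.
\end{proof}

\section{An upper bound of Plotkin type}\label{sec:upper}

The total-distance bound of \cite{BGR} records whether a block of a difference of codewords is singular. We count all vectors in its kernel, and we do so in many blocks at once. A related count, for MSRD codes of dimension two, appears in the introduction of \cite{BC}.

Put $\theta=1-q^{-r}$, and let $P_j$ be the $j$-th elementary symmetric polynomial. For a word $c$, let $a(c)=(|\ker c_i|-1)_{1\le i\le s}$. For a code $\cC$, let
\[
S_j=\sum_{c,c'\in\cC}P_j\big(a(c-c')\big).
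\]

\begin{lemma}\label{lem:moments}
For $0\le j<s$ we have $(j+1)S_{j+1}\ge\theta(s-j)S_j$. Consequently $S_j\ge\binom sj\theta^j|\cC|^2$.
\end{lemma}
\begin{proof}
Call a \emph{$j$-test} a set $I$ of $j$ blocks together with nonzero vectors $v_i\in\Fqr$ for $i\in I$. A test partitions $\cC$ according to the value of $(c_i(v_i))_{i\in I}$. The number $S_j$ is the sum, over all $j$-tests, of the squared sizes of the parts.

A $j$-test extends to a $(j+1)$-test in $(s-j)(q^r-1)$ ways. Each extension splits every part into at most $q^r$ pieces. By the Cauchy--Schwarz inequality, it divides the sum of squares by at most $q^r$. Every $(j+1)$-test arises from $j+1$ different $j$-tests, which proves the first claim. The second follows by induction from $S_0=|\cC|^2$.
\end{proof}

The next lemma is a form of the known fact that the mode of a sum of independent Bernoulli variables is close to its mean \cite{Darroch}.

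\begin{lemma}\label{lem:newton}
Let $a_1,\dots,a_s\ge0$, $\lambda>0$ and $1\le j<s$. If $\sum_i\frac{\lambda a_i}{1+\lambda a_i}<j$, then $\lambda P_{j+1}(a)\le P_j(a)$.
\end{lemma}
\begin{proof}
Suppose that $P_j<\lambda P_{j+1}$. Write $P^{(i)}_h$ for the value of $P_h$ with $a_i$ omitted, so that $P_h=P_h^{(i)}+a_iP_{h-1}^{(i)}$. At least $j+1$ of the $a_i$ are positive, so $P_j^{(i)}>0$. Newton's inequality $P^{(i)}_{j-1}P^{(i)}_{j+1}\le(P^{(i)}_j)^2$ yields $P^{(i)}_{j-1}P_{j+1}\le P^{(i)}_jP_j$, and hence $P^{(i)}_{j-1}\le\lambda P^{(i)}_j$. Using $jP_j=\sum_ia_iP^{(i)}_{j-1}$, we obtain
\[
j=\sum_i\frac{a_iP^{(i)}_{j-1}}{P^{(i)}_j+a_iP^{(i)}_{j-1}}\le\sum_i\frac{\lambda a_i}{1+\lambda a_i},
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
For $1\le e\le r$, put $\kappa_e=(1-q^{-r})/(q^e-1)$. For all $0<\eta<1$,
\[
\alpha_{q,r}(1-\eta)\le\max_{1\le e\le r}\ \frac1{1-\kappa_e}\Big[\frac\eta e-\frac{\kappa_e}{r}\Big]_+ .
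\]
\end{theorem}
\begin{proof}
Call the right-hand side $U$, and note that $\kappa_e<1$. If $r\eta\ge1$, then the term $e=1$ is at least $\eta$, and the Singleton bound suffices. Assume now that $r\eta<1$, so that $rU<1$. Choose $\tau$ with $rU<\tau<1$. Then
\begin{equation}\label{eq:tau}
r\eta/e<\tau+(1-\tau)\kappa_e\qquad(1\le e\le r).
\end{equation}
Define
\[
\mu(\lambda)=\max_{1\le e\le r}\ \frac1e\cdot\frac{\lambda(q^e-1)}{1+\lambda(q^e-1)},\qquad\lambda_0=\frac{\tau}{\theta(1-\tau)}.
\]
At $\lambda=\lambda_0$, the second fraction in the maximum equals $\tau/(\tau+(1-\tau)\kappa_e)$. So \eqref{eq:tau} says that $r\eta\,\mu(\lambda_0)<\tau$. By continuity we can fix $\lambda>\lambda_0$ with $r\eta\,\mu(\lambda)<\tau$.

Let $s$ be large, let $\cC$ have minimum distance at least $(1-\eta)rs$, and put $j=\lceil\tau s\rceil<s$. For distinct $c,c'\in\cC$, the kernels of the blocks of $c-c'$ have total dimension at most $\eta rs$. Hence $a=a(c-c')$ satisfies
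\[
\sum_i\frac{\lambda a_i}{1+\lambda a_i}\le\mu(\lambda)\,\eta rs<j .
\]
Applying Lemma~\ref{lem:newton} to these pairs and adding the pairs with $c=c'$, we get
\[
\lambda S_{j+1}\le S_j+\lambda|\cC|\binom{s}{j+1}(q^r-1)^{j+1}.
\]
Put $\beta=\lambda\theta(s-j)/(j+1)$. It tends to $\lambda/\lambda_0$ as $s\to\infty$, so we may assume that $\beta>1$. The last term above equals $\beta|\cC|\binom sj\theta^jq^{r(j+1)}$, and Lemma~\ref{lem:moments} gives $\lambda S_{j+1}\ge\beta S_j$. Therefore
\[
(\beta-1)\binom sj\theta^j|\cC|^2\le(\beta-1)S_j\le\beta|\cC|\binom sj\theta^jq^{r(j+1)}.
\]
Thus $|\cC|\le\frac{\beta}{\beta-1}q^{r(j+1)}$, and so $\alpha_{q,r}(1-\eta)\le\tau/r$. Now let $\tau$ decrease to $rU$.
\end{proof}

For $r=1$, Theorem~\ref{thm:upper} is the classical asymptotic Plotkin bound.

\begin{corollary}\label{cor:upper}
(i) If $h\ge0$ is an integer and $r\eta\le q^{-h}$, then $\alpha_{q,r}(1-\eta)\le\eta/(h+1)$.

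(ii) If $\delta\le1-1/(rq)$, then $\alpha_{q,r}(\delta)\le1-\delta-\delta/(2rq)$.
\end{corollary}
\begin{proof}
(i) We have $\kappa_e\ge q^{-e}$, so the terms with $e\le h$ in Theorem~\ref{thm:upper} vanish. Every other term is at most $\eta/e$, because $(y-\kappa_e)/(1-\kappa_e)\le y$ for $y=r\eta/e\le1$.

(ii) Put $\eta=1/(rq)$, and let $\cC$ have $s$ blocks and minimum distance at least $\delta rs$. Let $s'=\lfloor\delta s/(1-\eta)\rfloor$. Keep the codewords with the most frequent value on the last $s-s'$ blocks, and delete these blocks. The resulting code has at least $|\cC|q^{-r^2(s-s')}$ words and minimum distance at least $(1-\eta)rs'$. By (i) with $h=1$,
\[
\alpha_{q,r}(\delta)\le1-\frac{\delta}{1-\eta}\Big(1-\frac\eta2\Big)\le1-\delta-\frac{\delta\eta}2 .\qedhere
\]
\end{proof}

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{Linear codes}

\begin{theorem}\label{thm:linear}
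For every prime power $q$, every $r\ge1$, every divisor $e$ of $r$ and every $0<\delta<1$,
\[
\alpha^{\lin}_{q,r}(\delta)\ge\frac1e\sum_{j=1}^{e}\left[1-\frac{e\delta}{j}-\frac1{A(q^e)}\right]_+ .
\]
In particular, $\alpha^{\lin}_{q,r}(\delta)\ge1-\delta-1/A(q)$.
\end{theorem}
\begin{proof}
Take function fields $K$ over $\Fqe$ with $g\to\infty$ and $N_1(K)/g\to A(q^e)$. Put $s=N_1(K)-2$, $n=r/e$ and $d_j=\lceil\delta rs/j\rceil$. Apply Theorem~\ref{thm:finite} with $(q^e,n)$ in place of $(q,r)$. It gives $\Fqr$-linear codes $\cC_j\subseteq\End_{\Fqe}(\Fqr)^s$ with minimum distance at least $d_j$ and $\Fqr$-dimension at least $[ns-\delta rs/j-ng]_+$. When $d_j>ns$, we take $\cC_j=\{0\}$. Proposition~\ref{prop:levels} combines them into an $\Fqr$-linear code with minimum distance at least $\delta rs$ and rate at least $\frac1e\sum_j[1-e\delta/j-g/s]_+$. Let $g$ tend to infinity.
\end{proof}

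\begin{remark}
For even $r$ and any $q$, prime or not, the choice $e=2$ and (F1) give
\[
\alpha^{\lin}_{q,r}(\delta)\ge\max\Big\{1-\frac{3\delta}2-\frac1{q-1},\ \ \frac12\Big(1-\delta-\frac1{q-1}\Big)\Big\}.
\]
For square $q$, this exceeds the bound $1-\delta-1/(\sqrt q-1)$ of \cite{BBGM} when $\delta<2\sqrt q/(q-1)$, and also when $1-\delta<(2\sqrt q+1)/(q-1)$. Table~\ref{tab} lists some numerical values. For $e=r$, the theorem is what Chen's construction \cite{Chen} gives with classical AG codes. That case tends to $1-\delta+\delta\ln\delta<(1-\delta)^2$ as $r\to\infty$.
\end{remark}

\begin{table}[ht]
\centering
\caption{Rates of $\Fqr$-linear codes for $r$ divisible by $e$, truncated to four decimals}
\label{tab}
\begin{tabular}{cc|cc|cc}
$q$ & $\delta$ & GV as $r\to\infty$ & Bounds \eqref{eq:old} & Theorem~\ref{thm:linear} & $e$\\ \hline
2 & 0.96 & 0.0016 & 0 & 0.0020 & 12\\
4 & 0.90 & 0.0100 & 0 & 0.0140 & 6\\
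25 & 0.25 & 0.5625 & 0.5000 & 0.5833 & 2\\
49 & 0.20 & 0.6400 & 0.6333 & 0.6791 & 2\\
49 & 0.80 & 0.0400 & 0.0333 & 0.0895 & 2\\
125 & 0.25 & 0.5625 & 0.6041 & 0.6169 & 2
\end{tabular}
\end{table}

\subsection{Nonlinear codes}

Put
\[
\gamma(q,r)=\frac1{r^2}\log_q\left(1+q^{1-2r}\Big(\frac{1-q^{-r}}{q-1}\Big)^2\right)>0 .
\]

\begin{theorem}\label{thm:nonlinear}
For all $q$, $r$, $e$ and $\delta$ as in Theorem~\ref{thm:linear},
\[
\alpha_{q,r}(\delta)\ge\frac1e\sum_{j=1}^{e}\left[1-\frac{e\delta}{j}-\frac1{A(q^e)}+\gamma(q^e,r/e)\right]_+ .
\]
In particular, $\alpha_{q,r}(\delta)\ge1-\delta-1/A(q)+\gamma(q,r)$.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:linear}, now taking the codes $\cC_j$ from Theorem~\ref{thm:finitenonlinear} with a fixed $N$. With $Z_N$ formed for the pair $(q^e,n)$, we have
\[
\frac{\log_{q^e}|\cC_j|}{n^2s}\ge\Big[1-\frac{e\delta}j-\frac gs+\frac{\log_{q^e}Z_N}{n^2}-o(1)\Big]_+
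\]
whenever $d_j\le ns$.

If $e\delta/j>1$, then $d_j>ns$ and we take $\cC_j=\{0\}$. The displayed inequality holds in this case too. Indeed, the proof of Theorem~\ref{thm:finitenonlinear} does not use the assumption $d\le rs$, and for larger $d$ it produces a code with a single word.

The combined code has rate $\frac1e\sum_j\log_{q^e}|\cC_j|/(n^2s)$. Let first $g$ and then $N$ tend to infinity, and use \eqref{eq:Z}.
\end{proof}

\begin{remark}
We have $\gamma(q,1)=\log_q(1+q^{-3})$, which is the gain known in the Hamming metric \cite{Elkies,NO,SX}. The gain is small for large $r$. It does show that the bounds \eqref{eq:old} are never equal to $\alpha_{q,r}(\delta)$.
\end{remark}

\subsection{The order of magnitude at large distances}

For $\delta=1-\eta$ and $e$ slightly larger than $2\log_q(1/\eta)$, Theorem~\ref{thm:linear} gives a rate of order $\eta/e$, provided that $e$ divides $r$. We now remove the divisibility condition at the price of a constant factor, and compare the result with Section~\ref{sec:upper}.

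\begin{theorem}\label{thm:order}
Let $q^{-r/2}\le\eta<1$ and $\ell=\lceil\log_q(1/\eta)\rceil$. Then
\[
\alpha_{q,r}(1-\eta)\ge2^{-10}\,\eta/\ell,
\]
and this rate is reached by $\Fq$-linear codes. If moreover $\eta\le r^{-2}$ or $r\le q$, then
\[
\alpha_{q,r}(1-\eta)\le2\,\eta/\ell .
\]
\end{theorem}
\begin{proof}
We begin with the upper bound. For $\ell\le2$ it follows from the Singleton bound, so let $\ell\ge3$. Note that $\eta<q^{-(\ell-1)}$. If $\eta\le r^{-2}$, then $r\eta\le\sqrt\eta$, and Corollary~\ref{cor:upper}(i) applies with $h=\lfloor(\ell-1)/2\rfloor$. If $r\le q$, it applies with $h=\ell-2$. In both cases $h+1\ge\ell/2$.

For the lower bound, put $e_0=2\ell+6\le8\ell$. We distinguish two cases.

\emph{Case 1: $r<4e_0$.} Put $Q=q^r$ and $y=\eta Q\ge\sqrt Q\ge\sqrt2$. The classical GV bound gives long linear Hamming-metric codes over $\F_Q$ with relative distance at least $1-\eta$ and asymptotic rate
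\[
\eta\log_Q y+(1-\eta)\log_Q\frac{1-\eta}{1-1/Q}\ \ge\ \frac{\eta\,(\ln y-1+1/y)}{\ln Q}\ \ge\ \frac{\eta\ln y}{7\ln Q}\ \ge\ \frac\eta{14}.
\]
The first inequality uses $\ln z\ge1-1/z$. The second holds because $(1-1/y)/\ln y$ is decreasing and is smaller than $6/7$ at $y=\sqrt2$. Replace each symbol by the map of multiplication by it, which has rank $r$ unless the symbol is zero. This gives sum-rank codes with the same relative distance and asymptotic rate at least $\eta/(14r)\ge\eta/(448\ell)$.

\emph{Case 2: $r\ge4e_0$.} Put $n=\lfloor r/(4e_0)\rfloor\ge r/(8e_0)$. We claim that
\[
r=e_1n_1+e_2n_2\qquad\text{for some integers } e_1,e_2\ge e_0 \text{ and } n_1,n_2\ge n,\text{ with } e_1\text{ even}.
\]
Recall that for coprime positive integers $a$ and $b$, every integer that is at least $(a-1)(b-1)$ is a nonnegative integer combination of $a$ and $b$.
\begin{itemize}
\item If $n\ge e_0$, take $e_1=e_0$ and $e_2=e_0+1$. Then $r-n(e_1+e_2)\ge n(2e_0-1)\ge(e_1-1)(e_2-1)$, so suitable $n_1,n_2$ exist.
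\item If $n<e_0$, take $\{n_1,n_2\}=\{n,n+1\}$ with $n_2$ odd. Then $r-e_0(n_1+n_2)\ge e_0(2n-1)\ge(2n_1-1)(n_2-1)$. Write this number as $2n_1u+n_2v$ with $u,v\ge0$, and put $e_1=e_0+2u$ and $e_2=e_0+v$.
\end{itemize}
This proves the claim.

We have $q^{\lfloor e_j/2\rfloor}-1\ge q^{\ell+3}-1>7/\eta$ for $j=1,2$. By (F2), for infinitely many $s$ there is a function field over $\F_{q^{e_2}}$ with at least $s+2$ rational places and genus at most $\eta s/2$. By (F3), the same is true over $\F_{q^{e_1}}$ for all large $s$. For an $s$ where both exist, apply Theorem~\ref{thm:finite} to the pair $(q^{e_j},n_j)$ with $d=\lceil(1-\eta)n_js\rceil$. View the blocks as $\Fq$-linear maps, which multiplies their ranks by $e_j$. We obtain an $\Fq$-linear code $\cC_j$ with blocks of size $e_jn_j$, minimum distance at least $(1-\eta)e_jn_js$, and
\[
\dim_{\Fq}\cC_j\ge e_jn_j\cdot\eta n_js/2\ge\eta e_0n^2s/2.
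\]
After replacing the larger code by a subspace, choose an $\Fq$-linear isomorphism $\iota\colon\cC_1\to\cC_2$. The words with blocks $\mathrm{diag}(c_i,\iota(c)_i)$, for $c\in\cC_1$, form a code with blocks of size $r$ and minimum distance at least $(1-\eta)rs$. Its rate is at least
\[
\frac{\eta e_0n^2}{2r^2}\ge\frac{\eta}{128e_0}\ge2^{-10}\,\frac\eta\ell.\qedhere
\]
\end{proof}

\begin{remark}
For fixed $q$ and small $\eta$ we have $2^{-10}\eta/\ell>\eta^2$. Hence, over every finite field and for every $\delta$ close enough to $1$, the GV bound is beaten for all large $r$. The ratio of the two rates is unbounded as $\delta\to1$.
\end{remark}

\begin{remark}
When $r$ has a suitable divisor, the gap between the constants shrinks to a factor of two. For example, fix $q$, let $e$ be even, and put $r=e^2$ and $\eta=eq^{-e/2}$. As $e\to\infty$, Theorem~\ref{thm:linear} and Corollary~\ref{cor:upper}(i) give
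\[
(1-o(1))\,\eta/e\le\alpha^{\lin}_{q,r}(1-\eta)\le\alpha_{q,r}(1-\eta)\le(2+o(1))\,\eta/e.
\]
\end{remark}

\section{Conclusion and further directions}\label{sec:conclusion}

The bound $1-\delta-1/A(q)$ holds in the sum-rank metric for every field and every block size (Theorem~\ref{thm:linear}), and it is never optimal among all codes (Theorem~\ref{thm:nonlinear}). In the range of Theorem~\ref{thm:order}, the best rate is now known up to an absolute constant factor. Three questions are not settled here.

The main one is whether $\alpha_{q,r}(\delta)$ tends to $1-\delta$ when $q$ is fixed and $r\to\infty$. We have shown that the gap to the Singleton bound lies between $\delta/(2rq)$ and $1/A(q)$ for $\delta\le1-1/(rq)$. The answer would be negative for $\delta$ near $1$ if the upper bound of Theorem~\ref{thm:order} held without a condition on $r$.

Secondly, for large square $q$ and $\delta$ in the middle of the interval, our linear codes only match those of \cite{BBGM}. The improvement there comes from nonlinear codes, and we do not know whether linear codes can achieve one.

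Finally, we have not studied the cost of computing the pair $(x,B)$ of Lemma~\ref{lem:norm}, nor the decoding of the resulting codes.

\end{document}
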